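\documentclass[11pt]{article}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\ff}{\mathfrak f}
\newcommand{\nn}{\mathfrak n}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Mildness of $p$-Class Tower Groups without Transversality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
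Let $K$ be an imaginary quadratic field of $p$-class rank $d\ge3$, with $p$ odd, and let $G$ be its $p$-class tower group. Vogel proved that $G$ is mild, so that $\cd G=2$, if the norm-degeneracy scheme of $K$ has a transverse point. For $d=3$ and $p>3$ we replace this sufficient condition by a necessary and sufficient one. Three independent cubic initial relations span a subspace of $\mathfrak{pgl}_3$, and $G$ fails to be mild exactly when this subspace contains two independent commuting nilpotent matrices or is conjugate to one of finitely many explicit spaces.

In every rank $d\ge3$ we extend Vogel's criterion to double points, with one exception that cannot be omitted. For $p=3$ and $d\ge4$ we give a criterion that needs no kernel of the Bockstein map and holds on a dense open set of relation spaces. The proofs use no machine computation.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

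\section{Introduction}

Let $K$ be an imaginary quadratic field, $p$ an odd prime, and $G=G_\varnothing(K)(p)$ the Galois group of the $p$-class field tower of $K$. We assume throughout that $d=\dim_{\Fp}\Cl(K)/p\ge3$. Koch and Venkov \cite{KV} showed that $G$ has $d$ generators and $d$ relations of Zassenhaus degree at least three, and deduced that $G$ is infinite.

The initial forms of the relations can also determine the cohomological dimension. If they are strongly free in the sense of Anick \cite{Anick}, then $G$ is called \emph{mild}, and $\cd G=2$ by theorems of Labute \cite{Labute} and G\"artner \cite{Gaertner}. Here mildness always refers to the Zassenhaus filtration. Sufficient conditions for mildness are given in \cite{Labute,Gaertner,Efrat}. Bush and Labute \cite{BL} found a necessary and sufficient one for four quadratic relations in four generators.

The first mild $p$-class tower groups were obtained by Vogel \cite{Vogel}. Building on the formula of Ahlqvist--Carlson \cite{AC} for triple Massey products, he attaches to each $x\in H^1(G,\Fp)$ an operator $D_x\colon\Cl(K)[p]\to\Cl(K)/p$, which depends quadratically on $x$. The minors of size $d-1$ define the \emph{norm-degeneracy scheme} $\Sigma_D\subseteq\mathbb P^{d-1}$. For $p>3$ his transversality criterion says that $G$ is mild if $\Sigma_D$ is smooth of dimension $d-3$ at some point \cite[Theorems B and C]{Vogel}. At $p=3$ the criterion requires a point in the kernel of the Bockstein map $\beta\colon H^1(G,\mathbb F_3)\to H^2(G,\mathbb F_3)$.

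When the criterion fails, \cite{Vogel} turns to searches and to Gr\"obner computations that need not terminate. Our aim is to decide mildness in that situation by a theorem.

\subsection*{The relation space and the results}

Let $k$ be an algebraic closure of $\Fp$, put $V=\Cl(K)/p\otimes k$, and let $R\subseteq V^{\otimes3}$ be the span of the cubic parts of the relations of $G$. The operators $D_x$ determine $R$. Consider the hypothesis
\begin{equation}\tag{L}\label{L}
p>3,\qquad\text{or}\qquad p=3\ \text{and}\ \beta=0 .
\end{equation}
Under \eqref{L} the space $R$ lies in the cubic part $L_3(V)$ of the free Lie algebra.

Let $d=3$ and let $e_1,e_2,e_3$ be a basis of $V$. Send the matrix unit $E_{ij}$ to $[[e_{j+1},e_{j+2}],e_i]$, with indices modulo $3$. By the Jacobi identity the unit matrix goes to zero. This identifies $L_3(V)$ with the space $\mathfrak{pgl}_3$ of matrices modulo scalar matrices. A change of basis acts on subspaces by conjugation.

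\begin{theoremA}[Exact criterion in rank three]
Assume \eqref{L}, $d=3$ and $\dim R=3$. Then $G$ is not mild if and only if, up to conjugation and transposition, one of the following holds:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $R$ contains two linearly independent commuting nilpotent matrices;
\item $R=\langle E_{12}+E_{23}+cE_{31},\ E_{11}-E_{33},\ E_{21}+E_{32}\rangle$ with $c\in\{0,1\}$;
\item $R=\langle E_{32},\ E_{22}+cE_{31},\ E_{21}+\mu E_{12}\rangle$ with $c,\mu\in\{0,1\}$;
\item $R=\langle E_{12},E_{23},E_{31}\rangle$.
\end{enumerate}
In all other cases $\cd G=2$.
\end{theoremA}

No assumption is made on $\Sigma_D$, which may be nowhere reduced or of positive dimension. The condition $\dim R=3$ says that the initial relations are all cubic; otherwise mildness involves terms of higher degree, which the $D_x$ do not see. The exceptional spaces form a subset of dimension at most $9$ in a Grassmannian of dimension $15$. Type (b) with $c=0$ is the Yang--Mills algebra of Connes and Dubois-Violette \cite{CDV}, which they showed to have global dimension three.

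The main tool works in every rank. For $x\in V^*$ write $x^\perp\subseteq V$ for its kernel.

\begin{theoremB}[Double point criterion]
Assume \eqref{L}. Suppose that the intersection of $\Sigma_D\otimes k$ with some plane in $\mathbb P^{d-1}_k$ has an isolated point $[x]$ of length at most two. If the length is two, suppose that $R$ contains no nonzero element $[e,[e,r]]$ with $e,r\in x^\perp$. Then $G$ is mild.
\end{theoremB}

Length one is Vogel's criterion. For every $d\ge3$ there are relation spaces covered by Theorem B and not by that criterion. The condition on $[e,[e,r]]$ cannot be omitted (Remark~\ref{rem:sharp}).

At $p=3$ the space $R$ lies in $\mathcal R_3(V)=L_3(V)+\langle w^3:w\in V\rangle$. The condition $\ker\beta\ne0$ confines the transversality criterion to a proper closed set of relation spaces. From rank four on we remove this restriction. Definition~\ref{def:adm} introduces \emph{admissible} characters $x$, by explicit vanishing and rank conditions on data computed from $R$.

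\begin{theoremC}[A criterion at $p=3$]
Let $p=3$ and $d\ge4$. If there is an admissible $x\in V^*$, then $G$ is mild. Such an $x$ exists for all $R$ in a dense open subset of the Grassmannian of $d$-dimensional subspaces of $\mathcal R_3(V)$. For each $d\ge4$ it also exists for some $R$ defined over $\mathbb F_3$ with $\beta$ bijective.
\end{theoremC}

Some questions are left open. For $d\ge4$ our conditions are only sufficient. We do not treat $p=d=3$ with $\beta\ne0$, so the $480$ undecided fields of \cite{Vogel} remain undecided. Our examples are relation spaces, and we do not claim that each of them comes from a number field.

\subsection*{Organization and notation}

Section~\ref{sec:prelim} recalls the arithmetic input and the basic facts on strong freeness. In Section~\ref{sec:symbols} we eliminate one generator, read the relations as differential equations, and prove Theorem B. The use of Lazard elimination to establish strong freeness goes back at least to Labute \cite{Labute}, and the coordinates adapted to a point of $\Sigma_D$ are Vogel's. The additional step is to differentiate a degenerate relation before taking its leading term. Section~\ref{sec:three} proves Theorem A, and Section~\ref{sec:p3} proves Theorem C. All vector spaces and algebras are over $k$, and angle brackets denote linear spans.

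\section{Relation spaces and strong freeness}\label{sec:prelim}

\subsection{Strongly free families}

Let $S$ be a set of letters of positive degrees, finitely many in each degree. Write $T(S)\supseteq L(S)$ for the free associative algebra and the free Lie algebra. We use the same notation for a graded vector space, with a basis as the letters. The algebra $T(S)$ acts on $L(S)$ from the right by
\[
\xi\cdot s_1s_2\cdots s_n=[\cdots[[\xi,s_1],s_2],\ldots,s_n].
\]
For $f\in T(S)$ without constant term, define $\nabla_sf$ by $f=\sum_{s\in S}s\,\nabla_sf$.

Let $(\rho_i)$ be a family of homogeneous elements of positive degree, finitely many in each degree, and put $A=T(S)/(\rho_i)$. There is a standard exact sequence of right $A$-modules
\begin{equation}\label{eq:res}
\bigoplus_iA\xrightarrow{\ J\ }\bigoplus_{s\in S}A\longrightarrow A\longrightarrow k\longrightarrow0,
\qquad J(t)_s=\sum_i(\nabla_s\rho_i)\,t_i ,
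\end{equation}
whose second map is $(c_s)\mapsto\sum sc_s$. With $P(q)=1-\sum q^{\deg s}+\sum q^{\deg\rho_i}$ it gives
\begin{equation}\label{eq:euler}
P\cdot\Hilb_A=1+\Hilb_{\ker J}.
\end{equation}
The family is \emph{strongly free} if $\Hilb_A=1/P$, that is, if $J$ is injective. This depends only on the ideal and on the degrees of the $\rho_i$. A graded subspace is strongly free if a homogeneous basis of it is.

If the letters are given integer weights, the \emph{top part} $\bar f$ of $f$ is its component of largest weight. If the letters are ordered, the \emph{high term} of a homogeneous $f$ is its lexicographically largest word.

\begin{lemma}\label{lem:basic}
Each of the following implies that $(\rho_i)$ is strongly free.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The high terms are combinatorially free: none is a factor of another, and no proper nonempty suffix of one is a prefix of one.
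\item $\Hilb_A\le1/P$ coefficientwise.
\item For some weights, the top parts $\bar\rho_i$ are strongly free.
\end{enumerate}
In case \textup{(i)} the words containing no high term form a basis of $A$.
\end{lemma}

\begin{proof}
Part (i) is Anick's criterion \cite[Theorem 3.2]{Anick}, \cite[Theorem 3.5]{Gaertner}; an infinite family is treated degree by degree. If $\ker J\ne0$, the first nonzero coefficient of $\Hilb_A-1/P$ is positive by \eqref{eq:euler}. This gives (ii). For (iii), the graded algebra associated with the weight filtration of $A$ is a quotient of $T(S)/(\bar\rho_i)$, so (ii) applies.
\end{proof}

The top parts of the elements of a subspace $R$ span a space $\bar R$ of the same dimension. We say that $R$ \emph{degenerates} to $\bar R$. If $\bar R$ is strongly free, so is $R$.

When the $\rho_i$ lie in $L(S)$, the algebra $A$ is an enveloping algebra. By the Poincar\'e--Birkhoff--Witt theorem it is a domain, and it is free over the enveloping algebra of each Lie subalgebra.

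\subsection{The arithmetic input}

We use the following results of \cite{Vogel}; see Definition 2.6, Lemma 2.16, Propositions 3.1 and 3.8, Lemmas 3.4 and 3.7, and Remark 3.9 there.

\begin{proposition}\label{prop:arith}
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is a surjection $\Cl(K)[p]\otimes k\to R$ whose composite with the contraction of two tensor factors with $x\in V^*$ is $D_x$. One may contract either the first two or the last two factors.
\item Under \eqref{L}, $R\subseteq L_3(V)$. For $p=3$, $R\subseteq\mathcal R_3(V)$, and $\beta(x)=0$ if and only if $x\otimes x\otimes x$ annihilates $R$.
\item If $\dim R=d$, then $G$ is mild if and only if $R$ is strongly free. In that case $\cd G=2$.
\end{enumerate}
\end{proposition}

\section{Symbols and the double point criterion}\label{sec:symbols}

\subsection{Elimination and symbols}

Let $V=kX\oplus W$ and $W=ky\oplus U$, and let $x\in V^*$ satisfy $x(X)=1$, $x(W)=0$. Write $\partial=\operatorname{ad}X$, $w'=\partial w$ and $w^{(n)}=\partial^nw$. Then
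\[
L_3(V)=W''\oplus(W'\cdot W)\oplus L_3(W),
\]
and contraction with $x\otimes x$ is the projection onto $W''\simeq W$. We study families of $d$ relations
\begin{equation}\label{eq:family}
z''-\tau_z\quad(z\text{ in a basis of }U),\qquad\theta,\qquad\rho,
\qquad\text{with }\tau_z,\theta,\rho\in W'\cdot W+L_3(W).
\end{equation}

By Lazard elimination \cite{Reutenauer}, $T(V)$ is the skew polynomial ring in $X$, with derivation $\partial$, over the free algebra on the $w^{(n)}$. The relations $\partial^n(z''-\tau_z)$ eliminate the letters $z^{(n+2)}$. What remains is the free algebra
\[
F=T\bigl(W\oplus U'\oplus\langle y',y'',\ldots\rangle\bigr),\qquad\text{with }\partial z'=\tau_z.
\]
The quotient of $T(V)$ by \eqref{eq:family} is the skew polynomial ring over $F/(\partial^n\theta,\partial^n\rho:n\ge0)$. Since
\[
1-(d-2)(q+q^2)-\frac{q}{1-q}+\frac{2q^3}{1-q}=\frac{1-dq+dq^3}{1-q},
\]
the family \eqref{eq:family} is strongly free if and only if the $\partial^n\theta,\partial^n\rho$ are strongly free in $F$.

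Put $F_0=T(W\oplus U')$ and $\ff=L(W\oplus U')$. An element of $y'\cdot s+\ff$ with $s\in F_0$ is said to be of \emph{first order}, with \emph{symbol} $s$. The elements $\tau_z,\theta,\rho$ are of first order, with symbols in $W$. For $\xi\in\ff$ the derivative $\partial\xi$ is of first order. Its symbol $\sigma(\xi)$ is determined by
\begin{equation}\label{eq:sigma}
\sigma(y)=1,\quad\sigma(z)=0,\quad\sigma(z')=\text{symbol of }\tau_z,\quad
\sigma([\xi,\eta])=\sigma(\xi)\eta-\sigma(\eta)\xi.
\end{equation}
In particular $\sigma=\nabla_y$ on $L(W)$.

We call two elements $s_1,s_2$ of an algebra \emph{right independent} if $s_1c_1+s_2c_2=0$ implies $c_1=c_2=0$.

\begin{lemma}[Symbol lemma]\label{lem:symbol}
Let $b_1,\ldots,b_m\in\ff$ be homogeneous, and let $\theta_1,\theta_2$ be homogeneous of first order with symbols $s_1,s_2$. Give the letters of $F_0$ any weights, possibly all zero. Suppose that the $\bar b_j$ are strongly free and that $\bar s_1,\bar s_2$ are right independent in $B=F_0/(\bar b_j)$. Then the family of all $b_j$ and all $\partial^n\theta_i$, $n\ge0$, is strongly free in $F$.
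\end{lemma}

\begin{proof}
Define the order of a word as the sum of the indices $n$ of its letters $y^{(n)}$. The derivation $\partial$ raises the order by at most one, so the words of $\partial^n\theta_i$ have order at most $n+1$. Those containing $y^{(n+1)}$ add up to $y^{(n+1)}\cdot s_i$. Hence this is the top part when $y^{(n)}$ has weight $n^2$ and the letters of $F_0$ have weight zero. Applying Lemma~\ref{lem:basic}(iii) twice, we are reduced to the family $\bar b_j$, $y^{(n)}\cdot\bar s_i$, $n\ge1$.

This family presents the semidirect product of $\ff/(\bar b_j)$ with the free Lie algebra on the module $M=\bigoplus_{n\ge1}y^{(n)}\cdot B/(\bar s_1B+\bar s_2B)$. The reciprocal of the Hilbert series of its enveloping algebra is
\[
\frac{1-\Hilb_M}{\Hilb_B}=\frac1{\Hilb_B}-\sum_{n\ge1}q^{n+1}\bigl(1-q^{\deg s_1}-q^{\deg s_2}\bigr),
\]
which is the series $P$ of the family.
\end{proof}

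\subsection{Right independence in a one-relator algebra}

An \emph{Engel element} is an element $r\cdot ee=[e,[e,r]]$ with $e,r\in W$.

\begin{lemma}\label{lem:one}
Let $\rho\in\ff_3$ be nonzero and not an Engel element, and put $B=F_0/(\rho)$. Let $0\ne a\in W$, and let $s\in F_0$ be of degree two with $s\notin aW$. If $a,s$ are not right independent in $B$, then
\[
\rho=[\xi,a]\quad\text{and}\quad s\in k\xi+aW\qquad\text{for some }\xi\in\ff_2.
\]
\end{lemma}

\begin{proof}
Let $ab+sc=0$ be a nontrivial homogeneous relation. Then $c\ne0$, as $B$ is a domain. We argue by induction on $\deg c$, for all pairs $(a,s)$ at once. Take $a$ as one of the letters. By \eqref{eq:res} there is $t\in B$ of degree $\deg c-1$ with
\begin{equation}\label{eq:ct}
(\nabla_ws)\,c=(\nabla_w\rho)\,t\qquad\text{for all letters }w\ne a.
\end{equation}
One of these $\nabla_ws$ is nonzero, so $t\ne0$.

\emph{Case 1: $c=et$ with $e\in W$.} Cancelling $t$ gives $(\nabla_ws)e=\nabla_w\rho$ for $w\neq a$. This holds in $F_0$, since the degree is at most two. Hence $\rho-se\in aF_0$, and $\rho\in aF_0+F_0e$. The antipode sends $\rho$ to $-\rho$, so also $\rho\in eF_0+F_0a$.

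If $a,e$ were linearly independent, we could take both as letters, and each word of $\rho$ would begin and end with the same letter. This is impossible, because the high term of a Lie polynomial is a Lyndon word for the opposite order \cite{Reutenauer}. After rescaling $t$ we therefore have $e=a$.

Now every word of $\rho$ begins or ends with $a$. Thus $\rho=r\cdot aa+a\cdot f$, where $r$ and $f$ do not involve $a$. For letters $w_1,w_2\ne a$ of degree one, the coefficient of $w_1aw_2$ in $\rho$ is minus the sum of the coefficients of $w_1w_2$ and $w_2w_1$ in $f$. It vanishes, so $f\in\ff_2$ and $\rho=[\xi,a]$ with $\xi=[r,a]-f$. Finally $(s-\xi)a\in aF_0$ gives $s-\xi\in aW$.

\emph{Case 2: $c\notin Wt$.} We derive a contradiction. For a letter $w\in U'$ we have $\nabla_ws\in k$ and $\nabla_w\rho\in W$, so both vanish by \eqref{eq:ct}. Hence $\rho\in L_3(W)$.

Let $w\ne a$ be a letter with $m=\nabla_ws\ne0$. Then $\nabla_w\rho\notin mW$, since otherwise $c\in Wt$. The induction hypothesis applies to the relation \eqref{eq:ct} and gives
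\begin{equation}\label{eq:ind}
\rho=[\xi,m],\qquad\nabla_w\rho\in k\xi+mW,\qquad\xi\in\Lambda^2W.
\end{equation}
The lines $k\xi$ and $km$ are determined by $\rho$. Indeed $L_3(W)=(\Lambda^2W\otimes W)/\Lambda^3W$, and a nonzero element of $\Lambda^3W$ is not a sum of two pure tensors. If $\nabla_ws=0$, then $\nabla_w\rho=0$ by \eqref{eq:ct}. So \eqref{eq:ind} holds for all letters $w\ne a$ with the same $\xi$ and $m$.

It follows that $(\nabla_w\xi)m=\nabla_w\rho+(\nabla_wm)\xi$ lies in $k\xi+mW$. As $\rho$ is not an Engel element, $\xi\notin[W,m]$, and so $\xi\notin mW+Wm$. Hence $\nabla_w\xi\in km$ for all $w\ne a$, that is, $\xi=af+gm$ with $f,g\in W$. A nonzero alternating tensor of this form has rank two and is a multiple of $[f,m]$. This contradicts $\xi\notin[W,m]$.
\end{proof}

\begin{proposition}\label{prop:second}
In \eqref{eq:family} let $\theta$ have symbol $a\ne0$. The family is strongly free in each of the following cases.
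\begin{enumerate}[label=\textup{(\roman*)}]
\item The symbol of $\rho$ is not in $ka$.
\item $\rho$ lies in $\ff$ and is not an Engel element, $\sigma(\rho)\notin aW$, and there is no $\xi\in\ff_2$ with $\rho=[\xi,a]$ and $\sigma(\rho)\in k\xi+aW$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (i) apply Lemma~\ref{lem:symbol} to $\theta,\rho$ with $m=0$. For (ii) apply it with $b_1=\rho$, $\theta_1=\theta$, $\theta_2=\partial\rho$. The single relation $\rho$ is strongly free by \eqref{eq:res}, since $B$ is a domain. The symbols are right independent by Lemma~\ref{lem:one}.
\end{proof}

Case (i) is Vogel's criterion in the present notation.

\subsection{Proof of Theorem B}

Let $\mathfrak m$ be the maximal ideal of the plane at $[x]$, and let $I\subseteq\mathfrak m$ be the ideal of its intersection with $\Sigma_D$. As $I$ has colength at most two, $I\not\subseteq\mathfrak m^2$. Therefore $\rk D_x=d-2$, since otherwise all minors of size $d-1$ would lie in $\mathfrak m^2$. Put $W=x^\perp$ and $U=\operatorname{im}D_x$. A suitable basis of $\Cl(K)[p]\otimes k$ then maps to a family \eqref{eq:family}.

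We work in the chart $X=1$ of $\mathbb P(V^*)$, whose coordinate ring is the symmetric algebra on $W$. Write $f^\ab$ for the function defined by $f\in T(V)$, and $O(n)$ for terms vanishing to order $n$ at $[x]$. The row of $D$ belonging to a relation $f$ has the entries $(\nabla_wf)^\ab$. As $f^\ab=0$, the column of $X$ is a combination of the others and can be dropped.

Let $a$ be the symbol of $\theta$ and let $g_z=\sigma(z')$. The rows $z''-\tau_z$ form a unit matrix plus $O(1)$ in the columns of $U$, and have $g_z+O(2)$ in the column of $y$. Use these rows to clear the columns of $U$ in the other two rows. Then $I$ is generated by the two remaining entries $S_\theta,S_\rho$. We have $S_\theta=-a+O(2)$, and likewise for $\rho$. Since $I\not\subseteq\mathfrak m^2$, we may assume that $a$ is nonzero on the plane.

If the symbol of $\rho$ is not in $ka$, Proposition~\ref{prop:second}(i) applies. Otherwise the length is two, and after subtracting a multiple of $\theta$ we have $\rho=\sum_zz'\cdot e_z+c$ with $e_z\in W$, $c\in L_3(W)$. The row of $\rho$ has $-e_z+O(2)$ in the column of $z$ and $(\nabla_yc)^\ab$ in the column of $y$. By \eqref{eq:sigma},
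\[
S_\rho=(\nabla_yc)^\ab+\sum_zg_ze_z+O(3)=\sigma(\rho)^\ab+O(3).
\]
If $a$ divided $\sigma(\rho)^\ab$, then $I$ would lie in $(S_\theta)+\mathfrak m^3$, which has colength three. Hence $\sigma(\rho)\notin aW$. Moreover $\rho$ is not of the form $[\xi,a]$, because $\sigma([\xi,a])^\ab=\sigma(\xi)^\ab a$. By hypothesis $\rho$ is not an Engel element. So Proposition~\ref{prop:second}(ii) applies.

In both cases the $d$ relations are strongly free, hence linearly independent, and $G$ is mild by Proposition~\ref{prop:arith}. \qed

\begin{remark}[Scope of the criterion]\label{rem:sharp}
Let $z_1,\ldots,z_{d-2}$ be a basis of $U$ and take
\[
R=\langle z_1'',\ldots,z_{d-2}'',\ y'\cdot y,\ z_1'\cdot y+y\cdot z_1z_1\rangle.
\]
In the chart $X=1$ the ideal of $\Sigma_D$ is $(y,z_1^2)$, and $R\cap L_3(W)=0$. So $R$ is strongly free. But there is no transverse point. For $d\ge4$ the whole hyperplane $X=0$ lies in $\Sigma_D$. For $d=3$ the ideal of $\Sigma_D$ is $(X^2y,Xyz_1,Xz_1^2,y^2(X+z_1))$, which defines three double points.

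If for $d=3$ the term $z_1'\cdot y$ is deleted, the double point in the chart $X=1$ persists. The space is then of type (d), which is not strongly free by Proposition~\ref{prop:bad}. So Engel elements have to be excluded in Theorem B.
\end{remark}

\section{The exact criterion in rank three}\label{sec:three}

In this section $R$ is any three-dimensional subspace of $L_3(V)=\mathfrak{pgl}_3$. By Proposition~\ref{prop:arith}, Theorem A follows from the next statement.

\begin{theorem}[Classification]\label{thm:class}
The space $R$ is strongly free if and only if neither $R$ nor its transpose is conjugate to a space of type \textup{(a)--(d)}.
\end{theorem}

Nonzero values of $c,\mu$ in (b) and (c) can be scaled to $1$ by a diagonal conjugation. Write $(e_1,e_2,e_3)=(X,y,z)$ and $v=z'$. Then
\[
\begin{aligned}
E_{13}&=-y'',&E_{12}&=z'',&E_{23}&=y'\cdot y,&E_{33}&=y'\cdot z,\\
E_{22}&=-v\cdot y,&E_{32}&=-v\cdot z,&E_{21}&=-z\cdot yy,&E_{31}&=y\cdot zz.
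\end{aligned}
\]
Put $\nn=\langle E_{21},E_{32},E_{31}\rangle$ and $N=kE_{22}+\nn=\ff_3$. The \emph{reflection} $E_{ij}\mapsto E_{4-j,4-i}$ is transposition followed by a conjugation. It preserves $\nn$ and $N$.

\subsection{The exceptional spaces}

\begin{proposition}\label{prop:bad}
The spaces of type \textup{(a)--(d)} and their transposes are not strongly free.
\end{proposition}

\begin{proof}
Suppose that $R$ is strongly free. Let $\mathfrak g=L(V)/(R)$, with enveloping algebra $A$. The resolution $0\to A^3\to A^3\to A\to k\to0$ has two consequences.

First, $A$ is not free over a graded subalgebra over which $k$ has projective dimension three. In particular $\mathfrak g$ has no three-dimensional graded subalgebra.

Second, no nonzero $e\in V$ is such that a power of $\operatorname{ad}e$ kills $V$ in $\mathfrak g$. Otherwise some $\zeta=e^{p^m}$ would be central in $A$. Inverting $\zeta$ would give a split exact sequence $0\to A_\zeta^3\to A_\zeta^3\to A_\zeta\to0$. Base change to the commutative quotient $k[e^{\pm1}]$ shows that this is impossible.

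We contradict one of these two statements in each case. Types (a), (b), (d) are stable under reflection. In (b) and (c) it suffices to treat $c=\mu=1$, since the other spaces are degenerations of these.

(a) Commuting nilpotent matrices are simultaneously triangular. So we may assume that $R$ contains $E_{31}$ and a nonzero $\lambda E_{21}+\mu E_{32}$. If $\mu=0$, then $y,z,[y,z]$ span a subalgebra. If $\mu\ne0$, put $\delta\xi=[\xi,z]$. Then $\delta^2y=0$ and $\delta^2X\in k[\delta y,y]$, whence $\delta^3X=0$.

(b) In $L(V)$ we have
\[
\partial(v\cdot z+z\cdot yy)=(z''+y'\cdot y)\cdot z+(v\cdot y-2y'\cdot z)\cdot y .
\]
The three brackets are $-(E_{21}+E_{32})$, $E_{12}+E_{23}$ and $E_{11}-E_{33}$. Hence $E_{31}\cdot z=0$ in $\mathfrak g$, that is, $\delta^3y=0$ with $\delta$ as before. As $\delta^2X=[\delta y,y]$, a power of $\delta$ kills $X$ too.

(c) With the same $\delta$, put $y_n=\delta^ny$. We have $\delta X=v$, and the relations read
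\[
\delta v=0,\qquad[v,y_0]=y_2,\qquad[y_1,y_0]+[X,v]=0.
\]
Thus $[v,y_n]=y_{n+2}$. Applying $\delta$ to the last relation gives $[y_2,y_0]=0$, and applying $\operatorname{ad}v$ to this gives $[y_4,y_0]=0$. The identity
\[
(\delta^2-\operatorname{ad}v)[y_{n+2},y_n]=2[y_{n+3},y_{n+1}],
\]
used twice, gives $[y_4,y_2]=0$. If $y_4\ne0$, then $y_0,y_2,y_4$ span a three-dimensional abelian subalgebra. If $y_4=0$, then $\delta^4$ kills $V$.

For the reflected space put $\delta\xi=[\xi,y]$. The relations read $\delta^2z=0$, $\delta v=[z,\delta z]$ and $\delta^2X=[v,z]$. Hence $\delta^2v=0$ and $\delta^5X=0$.

(d) The relations are $z\cdot XX=X\cdot yy=y\cdot zz=0$. Since $\operatorname{ad}(w^p)=(\operatorname{ad}w)^p$, the elements $X^p,y^p,z^p$ of $A$ commute pairwise. By the Poincar\'e--Birkhoff--Witt theorem they generate a polynomial ring in three variables, over which $A$ is free.
\end{proof}

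\subsection{Strongly free models}

\begin{lemma}\label{lem:models}
The following spaces are strongly free, where $n,n',n''\in N$ are arbitrary.
\begin{enumerate}[label=\textup{(M\arabic*)}]
\item $\langle E_{12}+n,\ E_{23}+n',\ E_{33}+n''\rangle$.
\item Any three-dimensional subspace of a block $\langle E_{ii},E_{ij},E_{ji},E_{jj}\rangle$.
\item $\langle E_{12}+gE_{33}+n,\ E_{23}+\lambda E_{33}+n',\ E_{22}+cE_{31}\rangle$ with $(g,\lambda,c)\ne(0,0,0)$.
\item $\langle M,E_{23},E_{32}\rangle$ with $M\in\langle E_{11},E_{12},E_{21},E_{22}\rangle$ and $M_{12}M_{21}\ne0$.
\item $\langle E_{12},\ E_{23},\ E_{21}+E_{32}\rangle$.
\item $\langle E_{12}+\lambda E_{23},\ E_{22},\ E_{21}+E_{32}\rangle$ with $\lambda\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(M1) is Proposition~\ref{prop:second}(i), with symbols $y$ and $z$.

(M2) We may take $\{i,j\}=\{2,3\}$, so that the block is $X\cdot(W\otimes W)$. With $X$ the largest letter, a suitable basis has distinct high terms $Xw_1w_2$, where $w_1,w_2\in\{y,z\}$. These are combinatorially free.

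(M3) Here $a=y+\lambda z$, $\sigma(v)=-gz$ and $\rho=-v\cdot y+c\,y\cdot zz$. So $\sigma(\rho)=v+gzy+czz\notin aW$. An equation $\rho=[\xi,a]$ with $\xi\in\langle v,[y,z]\rangle$ forces $\lambda=c=0$ and $\xi=-v$. Then $\sigma(\rho)\in kv+yW$ forces $g=0$. So Proposition~\ref{prop:second}(ii) applies.

(M4) Scale $M$ so that $M_{12}=1$. Then $a=y$, $\rho=v\cdot z$ and $\sigma(\rho)=M_{11}zz$. If $M_{11}\ne0$, Proposition~\ref{prop:second}(ii) applies.

If $M_{11}=0$, then $M$ is invertible on $\langle e_1,e_2\rangle$. Let $f$ be an eigenvector in this plane; it is a multiple of neither $e_1$ nor $e_2$. In the basis $(e_2,e_3,f)$ the space becomes
\[
\langle E_{12},\ \kappa E_{23}+E_{21},\ m_1E_{11}+m_3E_{33}+cE_{31}\rangle,\qquad\kappa m_1m_3\ne0.
\]
If $m_1\ne m_3$, this is (M1). If $m_1=m_3$, then $c\ne0$ because $M$ is not scalar on the plane, and we have (M3).

(M5) Here $a=y$, $\rho=v\cdot z+z\cdot yy$ and $\sigma(\rho)=yz-2zy$. The element $\rho$ is not of the form $[\xi,w]$ for any $w\in W$. So Proposition~\ref{prop:second}(ii) applies.

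(M6) Adjoin $v$ as a letter of degree two, together with the relation $[X,z]-v$. This changes neither $A$ nor $P$. Give $X,z$ weight one and $y,v$ weight zero. The top parts of the relations are
\[
[v,y],\qquad X\cdot(v+\lambda yy),\qquad z\cdot(v-yy),\qquad[X,z].
\]
The first three present the semidirect product of the abelian algebra $\langle y,v\rangle$ with the free Lie algebra on the elements $X_n=X\cdot y^n$ and $z_n=z\cdot y^n$. In this free algebra the fourth imposes the relations $[X,z]\cdot y^iv^j$.

If we write $\alpha_1^m\alpha_2^n$ for $[X_m,z_n]$, these relations become the polynomials $(\alpha_1+\alpha_2)^i(\alpha_2^2-\lambda\alpha_1^2)^j$. They are linearly independent, because $\alpha_2^2-\lambda\alpha_1^2$ is not a multiple of $(\alpha_1+\alpha_2)^2$. After row reduction their high terms are distinct words $X_mz_n$, which are combinatorially free. The reciprocal of the Hilbert series is therefore
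\[
(1-q)(1-q^2)\Bigl(1-\frac{2q}{1-q}+\frac{q^2}{(1-q)(1-q^2)}\Bigr)=1-3q+3q^3.\qedhere
\]
\end{proof}

Near the Yang--Mills algebra a relation has to be differentiated twice.

\begin{lemma}\label{lem:YM}
Let $R=\langle E_{12}+\lambda E_{23}+n_1,\ E_{33}+n_0,\ E_{21}+E_{32}\rangle$ with $\lambda\ne0$ and $n_0,n_1\in N$. Then $R$ is strongly free or conjugate to a space of type \textup{(b)}.
\end{lemma}

\begin{proof}
Take $\theta=y'\cdot z+n_0$ and $\rho=v\cdot z+z\cdot yy$. Then $a=z$, $\sigma(v)=-\lambda y$ and $\sigma(\rho)=(1-\lambda)yz-2zy$. If $\lambda\ne1$, Proposition~\ref{prop:second}(ii) applies.

Let $\lambda=1$. Subtracting multiples of $\rho$, write
\[
n_i=\kappa_i\,v\cdot y+\mu_i\,z\cdot yy+\nu_i\,y\cdot zz .
\]
A substitution $X\mapsto X+tz$ preserves the form of $R$ and allows us to assume $\nu_0=0$. Put $b=\partial\rho+2\theta\cdot y$. Using $\partial v=-y'\cdot y-n_1$ and $z\cdot yyz=-y\cdot zzy$, we find
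\[
\begin{aligned}
b&=(v\cdot y+2n_0)\cdot y-n_1\cdot z\\
&=(1+2\kappa_0)\,v\cdot yy-\kappa_1\,v\cdot yz+2\mu_0\,z\cdot yyy+\mu_1\,y\cdot zzy-\nu_1\,y\cdot zzz .
\end{aligned}
\]
If the first four coefficients vanish, $R$ is of type (b). Assume that they do not.

The family $\rho,b,\partial^n\theta,\partial^n(\partial b)$ has the same degrees and generates the same ideal as $\partial^n\theta,\partial^n\rho$. We apply Lemma~\ref{lem:symbol} to it, giving $z$ weight $-1$ and $y,v$ weight zero. Then $\rho$ is homogeneous and $\sigma$ preserves weights. We must show that $\rho,\bar b$ are strongly free, and that $z$ and $s=\sigma(\bar b)$ are right independent in $B=T(y,z,v)/(\rho,\bar b)$. Only the class of $s$ modulo $zB$ matters. The relation $\rho$ gives $vz\equiv2yzy-yyz$ modulo $zB$. Up to a scalar there are four possibilities, in which $z_n=z\cdot y^n$:
\[
\begin{array}{c|c|c}
&\bar b&s\bmod zB\\\hline
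1&v\cdot yy&-(y^3+2vy-yv)\\
2&v\cdot yz+\gamma\,z\cdot yyy&(3\gamma-2)yzy-\gamma\,yyz\\
3&z\cdot yyy&-z_1y-z_2\\
4&y\cdot zzy&z_1z
\end{array}
\]

\emph{Cases 1 and 2.} For $v>y>z$ the high terms are $vz$ and one of $vyy,vyz$. They are combinatorially free. Both begin with $v$, so the word basis of Lemma~\ref{lem:basic} shows that $B$ is a free left $T(y,z)$-module. Hence $z$ and any nonzero element of $yT(y,z)$ are right independent in $B$. This settles Case 2.

In Case 1 suppose $zc_0+(y^3+2vy-yv)c=0$. By \eqref{eq:res} the coefficients of the initial letters form a vector $J(t_1,t_2)$. Its $v$-coordinate gives $2yc=zt_1+y^2t_2$, so $t_1=0$ and $2c=yt_2$. Its $y$-coordinate then gives $(y^2-v)c=(yv-2vy)t_2$, that is, $(y^3+3vy-2yv)t_2=0$. The first factor is nonzero in $B$, as it maps to $y^3\in k[y]$. So $t_2=0$ and $c=0$.

\emph{Cases 3 and 4.} Now $\bar b\in L(y,z)$ and $s=\nabla_y\bar b$. The $v$-coordinate of $J(t_1,t_2)$ is $zt_1$. If it vanishes, the $y$-coordinate is $st_2$. Since $s\ne0$ in $B$, the map $J$ is injective.

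A nontrivial relation $zc_0+sc=0$ of degree $n$ yields one between $z$ and $z_1$ of degree at most $n$. In Case 4 this is clear from the table. In Case 3 write the elements of $B$ as polynomials in $y$, with left coefficients in the enveloping algebra of the Lie ideal generated by $z$ and $v$. Replace $s$ by $-z_1y-z_2$ and compare the coefficients of $y^{m+1}$, where $m$ is the degree of $c$ in $y$.

Conversely let $zc_0+z_1c=0$ be nontrivial of degree $n$. As $z_1=zy-yz$, the sequence \eqref{eq:res} gives $t_1=0$ and $-zc=st_2$. This is a nontrivial relation between $z$ and $s$ of degree $n-1$. By descent, there is no such relation.
\end{proof}

\subsection{Proof of the classification}

Call $R$ \emph{good} if a sequence of conjugations and degenerations leads from $R$ to a space of Lemma~\ref{lem:models}, or to a space of Lemma~\ref{lem:YM} that is not conjugate to type (b). Good spaces are strongly free. Each family in the two lemmas is stable under transposition or under reflection, so transposes of good spaces are good. In view of Proposition~\ref{prop:bad}, it remains to prove the following: \emph{if $R$ is neither good nor of type \textup{(a)}, then it is of type \textup{(b)}, \textup{(c)} or \textup{(d)}, up to conjugation and transposition.}

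The flag variety $\{(\varphi,u)\in\mathbb P(V^*)\times\mathbb P(V):\varphi(u)=0\}$ is a smooth threefold of degree six in $\mathbb P^7$. Let $Z$ be the subscheme defined by $\varphi(Mu)=0$ for $M\in R$. It is an intersection of three hyperplane sections, hence nonempty.

Call a basis \emph{adapted} if $(e_1^*,e_3)\in Z$, that is, if the $(1,3)$-entry vanishes on $R$. Near this flag we use the coordinates
\[
\varphi=(1,\varphi_2,\varphi_3),\qquad u=(-\varphi_3-\varphi_2u_2,\ u_2,\ 1).
\]
The matrices $E_{12},E_{23},E_{33}$ give the functions $u_2,\varphi_2,\varphi_3$. The elements of $N$ give functions vanishing to second order. Since $R$ is not of the form (M1), the scheme $Z$ has no reduced isolated point.

We shall use that $E_{31}$ commutes with $\nn$, and that the nilpotent matrices $E_{12}+cE_{31}$ commute with $E_{32}$.

\medskip\noindent\emph{Step 1: $R$ has a common eigenvector.}
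Let it be $e_3$, and represent the elements of $R$ by matrices with zero third column. Let $Q$ be the space of their upper left $2\times2$ blocks. Then $R$ degenerates to $Q\oplus(R\cap\langle E_{31},E_{32}\rangle)$. The second summand is nonzero by (M2), and it is not a plane since type (a) is excluded. So we may assume that it is $kE_{32}$.

Reversing the order of the basis and using (M1), we see that $Q$ meets $\langle E_{22},E_{12}\rangle$ nontrivially. It does not contain $E_{12}$, since type (a) is excluded. After conjugation by some $1+tE_{12}$ we have
\[
Q=\langle E_{22},\ \kappa E_{21}+\lambda E_{11}+\mu E_{12}\rangle,\qquad(\kappa,\lambda)\ne(0,0).
\]
If $\kappa=0$, then $Q+kE_{32}$ degenerates to $\langle E_{22},E_{11},E_{32}\rangle$, which is (M2). If $\kappa\lambda\ne0$, it is (M3) in the reversed basis. Hence $\lambda=0$, and after rescaling
\[
R=\langle E_{32},\ E_{22}+cE_{31},\ E_{21}+\mu E_{12}+c'E_{31}\rangle .
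\]
Conjugation by some $1+tE_{32}$ removes $c'$. So $R$ is of type (c).

From now on we assume that neither $R$ nor its transpose has a common eigenvector. In each adapted basis, the $(1,2)$-entry and the $(2,3)$-entry are then nonzero linear forms on $R$.

\medskip\noindent\emph{Step 2: these two forms are proportional in some adapted basis.}
Then $R$ is spanned by two lower triangular matrices and by the sum of $E_{12}+\lambda E_{23}$, $\lambda\ne0$, with a third. Let $\bar R$ be the degeneration in which $E_{ij}$ has weight $j-i$.

If $R\cap\nn=0$, then $\bar R=\langle E_{12}+\lambda E_{23},E_{22},E_{33}\rangle$, which degenerates to (M2). If $R\cap\nn$ is a plane, it does not contain $E_{31}$. Then $\bar R=\langle E_{12}+\lambda E_{23},E_{21},E_{32}\rangle$, which is (M5) after reversing and rescaling the basis.

So $R\cap\nn$ is a line, and $\bar R=\langle E_{12}+\lambda E_{23},h,\nu\rangle$. Here $h$ is diagonal and $\nu$ is the top part of a generator of $R\cap\nn$. If $\nu$ is a multiple of a matrix unit, then $\bar R$ degenerates both to $\langle E_{12},h,\nu\rangle$ and to $\langle E_{23},h,\nu\rangle$. For $\nu=E_{21}$ or $E_{32}$ one of these is (M2). For $\nu=E_{31}$, a cyclic permutation of the basis turns the first into (M1) unless $h\in kE_{11}$, and the second into (M1) unless $h\in kE_{33}$. These two exceptions exclude each other.

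Thus $\nu$ involves both $E_{21}$ and $E_{32}$. After conjugation by a lower triangular matrix, $E_{21}+E_{32}\in R$. By (M6) we have $h\notin kE_{22}$. So $R$ has the form of Lemma~\ref{lem:YM}, and it is of type (b).

From now on we assume that the two forms are independent in every adapted basis. As (M1) is excluded, each adapted basis gives
\[
R=\langle E_{12}+gE_{33}+n,\ E_{23}+\lambda E_{33}+n',\ \rho\rangle,\qquad n,n',\rho\in N.
\]
After scaling and conjugation by a lower triangular matrix, $\rho$ is one of
\[
E_{21}+E_{32},\qquad E_{22}+cE_{31},\qquad E_{32},\qquad E_{21},\qquad E_{31}.
\]
In the first case $R$ degenerates to (M5), so it does not occur.

\medskip\noindent\emph{Step 3: $\rho=E_{22}+cE_{31}$ does not occur.}
By (M3) we would have $g=\lambda=c=0$. We may then take
\[
n=a_1E_{21}+a_2E_{32}+a_3E_{31},\qquad n'=b_1E_{21}+b_2E_{32}+b_3E_{31}.
\]
In the chart $\varphi_3=u_2=1$ the equations of $Z$ reduce to
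\[
\varphi_2=0,\qquad u_3=-\varphi_1u_1,\qquad\varphi_1+a_2+a_3u_1=0,\qquad b_2+b_3u_1=0.
\]
For $b_3\ne0$ they define a reduced point. Hence $b_3=0$, and by reflection $a_3=0$.

So $R$ is spanned by $E_{22}$ and two matrices in $\langle E_{12},E_{32},E_{21},E_{23}\rangle$. Every basis $(f_1,e_2,f_3)$ with $f_1,f_3\in\langle e_1,e_3\rangle$ is then adapted. The determinant of the $(1,2)$- and $(2,3)$-entries of the two matrices in this basis is, up to a nonzero factor, a quadratic form in $f_3$. It has a nontrivial zero. This contradicts the assumption made after Step 2.

\medskip\noindent\emph{Step 4: $\rho=E_{32}$ and $\rho=E_{21}$ do not occur.}
By reflection it suffices to treat $E_{32}$. Give $e_1,e_2,e_3$ the weights $1,1,0$. Then $R$ degenerates to $\langle M,E_{23},E_{32}\rangle$, with $M$ in the upper left block and $M_{12}=1$. If $M_{21}\ne0$, this is (M4). If $M_{21}=0$ and $M\ne E_{12}$, a further degeneration replaces $M$ by its diagonal part and gives (M2). If $M=E_{12}$, then $R$ contains $E_{32}$ and some $E_{12}+cE_{31}$, so it is of type (a).

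\medskip\noindent\emph{Step 5: $\rho=E_{31}$ in every adapted basis.}
At each point of $Z$ the local equations are
\[
u_2+g\varphi_3+O(2),\qquad\varphi_2+\lambda\varphi_3+O(2),\qquad\varphi_3(\varphi_3+\varphi_2u_2).
\]
Hence each point is isolated of length two. As the degree is six, there are exactly three points $(\psi_i,f_i)$. The space $R$ contains the three nilpotent matrices $M_i=f_i\otimes\psi_i$, and
\[
\psi_i(f_j)\,\psi_j(f_i)=\psi_i(M_jf_i)=0.
\]
For $i\ne j$ exactly one factor vanishes, since otherwise $M_i$ and $M_j$ would commute. After renumbering there are two possibilities.

In the first, $\psi_i(f_j)\ne0$ exactly for $i<j$. Then $f_1,f_2$ are linearly independent and are killed by both $\psi_2$ and $\psi_3$. So $\psi_2$ and $\psi_3$ are proportional, contrary to $\psi_2(f_3)\ne0=\psi_3(f_3)$.

In the second, $\psi_i(f_j)\ne0$ exactly for $j\equiv i+1\bmod3$. Then $f_1,f_2,f_3$ is a basis, and in this basis $R$ is of type (d). This proves Theorem~\ref{thm:class} and Theorem A. \qed

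\section{Mildness at $p=3$ without the Bockstein condition}\label{sec:p3}

Let $p=3$ and $d\ge4$. If $\beta$ is injective, the cube of every generator occurs in some relation, and no choice of coordinates gives combinatorially free high terms. We therefore start from a point where $D_x$ has full rank, and pass to a subalgebra of index three.

\subsection{Admissible characters}

Suppose that $D_x$ is bijective. Choose $X$ with $x(X)=1$ and put $W=x^\perp$. Then $R$ has a basis
\[
X^3-\tau_0,\qquad w''-\tau_w\quad(w\text{ in a basis of }W),\qquad\tau_0,\tau_w\in W'\cdot W+\mathcal R_3(W).
\]
Let $H=T(W\oplus W')$, with the derivation $\partial w=w'$, $\partial w'=\tau_w$. Define $d$ elements of degree four by
\[
g_0=\partial\tau_0,\qquad g_w=\partial\tau_w-[\tau_0,w].
\]
They are Lie polynomials, because $\partial(w^3)=w'\cdot ww$ and $\operatorname{ad}(w^3)=(\operatorname{ad}w)^3$ in characteristic three. We write $g$ for any one of them.

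\begin{definition}\label{def:adm}
The character $x$ is \emph{admissible} if $D_x$ is bijective and, for some $X$, there are bases $u_1,\ldots,u_{d-1}$ of $W'$ and $w_1,\ldots,w_{d-1}$ of $W$ such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item the word $u_1u_1w_1$ occurs in none of the $\partial g$;
\item the coefficients of the words $u_1u_j$ ($j\ge2$) and $u_1w_1w_j$ ($j\ge1$) in the $g$ form a matrix of rank $d$;
\item the coefficients of the words $u_1u_1w_j$ and $u_1w_1u_j$ ($j\ge2$) in the $\partial g$ form a matrix of rank $d$.
\end{enumerate}
\end{definition}

\subsection{Proof of Theorem C}

\emph{Mildness.} Order the letters by $u_1>\cdots>u_{d-1}>w_1>\cdots>w_{d-1}$. The word $u_1u_1$ occurs in no Lie polynomial. So by (ii) we may assume, after row reduction, that the $g$ have distinct high terms among the words listed there.

Subtract from the $\partial g$ combinations of the products $gw_j$, so that no remaining word begins with the high term of a $g$. This does not affect the coefficients of the words $u_1u_1w_j$ and $u_1w_1u_j$. In a Lie polynomial the coefficient of $u_1w_1u_1$ is $-2$ times that of $u_1u_1w_1$, so it vanishes in the $\partial g$ by (i). By (iii), row reduction now gives $d$ elements with distinct high terms among
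\[
u_1u_1w_j\ (j\ge2),\qquad u_1u_iw_j\ (i\ge2),\qquad u_1w_1u_j\ (j\ge2).
\]

All $2d$ high terms begin with $u_1$, and none is a prefix of another. The only proper suffixes beginning with $u_1$ are the words $u_1w_j$ with $j\ge2$, and these are not prefixes. So the high terms are combinatorially free, and the $g,\partial g$ are strongly free in $H$.

In $A=T(V)/(R)$ the derivation $\partial$ becomes $\operatorname{ad}X$. Thus $g_0$ maps to $[X,X^3]=0$, and $g_w$ maps to $(\operatorname{ad}X)^3w-[X^3,w]=0$. Moreover $A$ is spanned by $1,X,X^2$ over the image of $H/(g,\partial g)$. Therefore
\[
\Hilb_A\le\frac{1+q+q^2}{1-(d-1)(q+q^2)+d(q^4+q^5)}=\frac1{1-dq+dq^3}.
\]
By Lemma~\ref{lem:basic}(ii) the space $R$ is strongly free, and $G$ is mild.

\medskip\noindent\emph{An example.} Let $W=\langle y,z_1,\ldots,z_{d-2}\rangle$ and put
\[
\begin{aligned}
\tau_0&=y\cdot z_1z_1,&\tau_y&=y\cdot z_1z_2+z_1^3,\\
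\tau_{z_1}&=z_1'\cdot y+y^3,&\tau_{z_j}&=z_j'\cdot y+z_j\cdot yy+z_j^3\quad(j\ge2).
\end{aligned}
\]
Modulo $L_3(V)$ the $d$ relations are, up to sign, the cubes of the $d$ generators. So $\beta$ is bijective. Use the given letters as bases, with $u_1=y'$ and $w_1=z_1$.

No $\tau$ contains $y'$. So a word of $\partial g$ with two letters $y'$ arises only by differentiating two letters $y$ in the corresponding $\tau$. As no $\tau$ contains $yyz_1$, condition (i) holds.

For (ii), the coefficients of the words $y'z_j'$ form minus the unit matrix in the $g_{z_j}$ and vanish in $g_0,g_y$. Those of $y'z_1z_1,y'z_1z_2$ form the unit matrix in $g_0,g_y$.

For (iii), the coefficients of $y'y'y,y'y'z_2,\ldots,y'y'z_{d-2}$ form twice the unit matrix in the $\partial g_{z_j}$ and vanish in $\partial g_0,\partial g_y$. Those of $y'z_1z_1',y'z_1z_2'$ form twice the unit matrix in $\partial g_0,\partial g_y$. So $x$ is admissible.

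\medskip\noindent\emph{Genericity.} Fix $x$ and $X$. The tuples $(\tau_0,\tau_w)$ form an affine space $\mathcal T$, which is a dense open subset of the Grassmannian. Let $Y$ be the variety of tuples together with two bases satisfying (i).

Condition (i) depends only on the coordinate functionals $u_1^*$ and $w_1^*$. It consists of $d$ equations of bidegree $(2,1)$ on $\mathbb P^{d-2}\times\mathbb P^{d-2}$. This bidegree is ample and $d\le2d-4$, so there is always a solution. Hence $Y\to\mathcal T$ is surjective.

Let $c$ be the component in $\mathcal R_3(W)$ of one of the $\tau$. Among the words with two primed letters, $c$ contributes only to the $\partial g$ with the same index. Its contribution to the coefficient of $u_1u_1w_1$ is twice its contraction with $u_1^*\otimes u_1^*\otimes w_1^*$, where $W'$ is identified with $W$. This linear form in $c$ is nonzero, as one sees on cubes. So $Y$ is an affine bundle over the variety of the two bases and the components in $W'\cdot W$. In particular $Y$ is irreducible.

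Conditions (ii) and (iii) define an open subset of $Y$, nonempty by the example. Its image in $\mathcal T$ is dense and constructible, and therefore contains a dense open set. \qed

\end{document}
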